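\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Capa}{\operatorname{Cap}_\omega}
\newcommand{\G}{\mathcal G}
\newcommand{\Hel}{\mathcal H}
\newcommand{\dd}{\mathbf d}
\newcommand{\db}{\bar{\mathbf d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Optimal stability and moving singularities]
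{Optimal Topologies and Lipschitz Stability for Complex Monge-Amp\`ere Equations with Moving Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complex Monge-Amp\`ere equations in which the big class, the prescribed model singularity of positive mass and the non-pluripolar measure all vary. We prove that the normalized solutions converge in capacity, with convergence of the masses, if and only if the model potentials converge in $L^1$ and the measures converge uniformly on uniformly bounded $\omega$-psh test functions. This weakens both hypotheses of the stability theorem of Pang-Sun-Wang-Zhou to conditions which are also necessary. We then prove a quantitative form of their equivalence, which is bi-Lipschitz for $L^p$ densities. For arbitrary non-pluripolar measures we obtain stability in total variation with the sharp exponent $1/n$.
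\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Yau78}, the complex Monge-Amp\`ere equation has been solved for increasingly degenerate data: for $L^p$ densities by Ko{\l}odziej \cite{Kol98}, for non-pluripolar measures and big classes in \cite{GZ07,BEGZ10}, and with prescribed singularities by Darvas-Di Nezza-Lu \cite{DDL18,DDL21b,DDL25}. This paper concerns the dependence of the solution on the data in the last setting.

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with $\int_X\omega^n=1$. By a \emph{big form} we mean a smooth closed real $(1,1)$-form $\theta$ whose class is big. We write $\|\theta\|$ for the least $\eps\ge0$ with $-\eps\omega\le\theta\le\eps\omega$, and $m_\theta(u):=\int_X\theta_u^n$ for the non-pluripolar mass of $u\in\PSH(X,\theta)$. A potential is \emph{normalized} if its supremum is $0$. Given a model potential $\phi$ and a non-pluripolar measure $\mu$ with $\mu(X)=m_\theta(\phi)>0$, there is exactly one solution of
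\begin{equation}\label{eq:MA}
\theta_u^n=\mu,\qquad u\in\mathcal E(X,\theta,\phi),\qquad \sup_Xu=0 .
\end{equation}

Darvas-Di Nezza-Lu \cite{DDL21a} proved that, for $L^p$ densities, $u$ varies continuously in capacity when $\phi$ moves in their metric $d_{\mathcal S}$. Do-Vu \cite{DV22} made this quantitative, for general measures and varying classes. The metric $d_{\mathcal S}$ does not allow a pole to move. Pang-Sun-Wang-Zhou \cite[Theorem~1.1]{PSWZ26} removed this restriction. They showed that if $\theta_j\to\theta$ and $\mu_j\to\mu$ in total variation, then $u_j\to u$ in capacity exactly when $\phi_j\to\phi$ in capacity. Their theorem gives no rate, and total variation convergence is far from necessary. One is led to the following question.

\begin{que}\label{que}
For which topologies on the data $(\phi,\mu)$ is the solution map of \eqref{eq:MA} a homeomorphism, and what is its modulus of continuity?
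\end{que}

For finite measures on $X$ put
\[
\|\mu-\nu\|_*:=\sup\Big\{\Big|\int_X\rho\,d(\mu-\nu)\Big|:\ \rho\in\PSH(X,\omega),\ -1\le\rho\le0\Big\}.
\]
Our main result settles the first half of Question~\ref{que}.

\begin{theorem}[Stability in the optimal topologies]\label{thm:main}
Let $\theta_j,\theta$ be big forms with $\|\theta_j-\theta\|\to0$. Let $\phi_j\in\PSH(X,\theta_j)$ and $\phi\in\PSH(X,\theta)$ be model potentials, and let $\mu_j,\mu$ be non-pluripolar measures with
\[
\mu_j(X)=m_{\theta_j}(\phi_j)>0,\qquad \mu(X)=m_\theta(\phi)>0 .
\]
Let $u_j,u$ be the corresponding solutions of \eqref{eq:MA}. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\phi_j\to\phi$ in $L^1$ and $\|\mu_j-\mu\|_*\to0$;
\item $\phi_j\to\phi$ in $\Capa$ and $\|\mu_j-\mu\|_*\to0$;
\item $u_j\to u$ in $L^1$ and $\|\mu_j-\mu\|_*\to0$;
\item $u_j\to u$ in $\Capa$ and $\mu_j(X)\to\mu(X)$.
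\end{enumerate}
\end{theorem}

For fixed $\theta$, the map $u\mapsto(P_\theta[u],\theta_u^n)$ is therefore a homeomorphism. Its source is the space of normalized potentials of positive mass, with convergence in capacity and in mass. Its target is the space of compatible pairs $(\phi,\mu)$, with the product of the $L^1$ topology and the topology of $\|\cdot\|_*$.

Since $\|\cdot\|_*\le\|\cdot\|_{\rm TV}$, Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{PSWZ26}. The implication (i)$\Rightarrow$(iv) is new even for total variation convergence, as it asks only for $L^1$ convergence of the singularities. The theorem also covers weakly convergent measures dominated by one non-pluripolar measure, the case studied under stronger assumptions on the singularities in \cite{CK06,Xing09,DH12,DV22}, and it allows the $\mu_j$ to be mutually singular (Remark~\ref{rem:star}). Uniform convergence on bounded psh test functions goes back to Xing \cite{Xing08,Xing09}. In particular, (iv)$\Rightarrow$(iii) for $\mathcal E(X,\omega)$ is contained in \cite[Theorem~1]{Xing09}.

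To state the quantitative results we need a metric. Let
\[
\G:=\Big\{g\in\PSH(X,\omega):\ g\le0,\ \int_Xg\,\omega^n\ge-1\Big\}.
\]
For a function $f\ge0$, defined outside a pluripolar set, let
\[
N(f):=\inf\{\eps>0:\ f\le-\eps g\text{ quasi-everywhere, for some }g\in\G\}.
\]
For quasi-psh functions $u,v$ set
\begin{gather*}
\dd(u,v):=N(\min\{|u-v|,1\}),\qquad \dd^+(u,v):=N(\min\{(u-v)^+,1\}),\\
\db(u,v):=\inf_{t\in\mathbb R}\dd(u,v+t).
\end{gather*}
Then $\dd$ metrizes convergence in capacity, and $\Capa(\{|u-v|\ge\delta\})\le C\dd(u,v)/\delta$ for $0<\delta\le1$. On the other hand, $\dd^+(u_j,u)\to0$ as soon as $u_j\to u$ in $L^1$. See Lemma~\ref{lem:gauge}.

\begin{theorem}[From $L^1$ to capacity]\label{thm:model}
Let $A\ge1$ and let $\theta,\eta$ be big forms with $\|\theta\|,\|\eta\|\le A$. Let $\phi\in\PSH(X,\theta)$ and $\psi\in\PSH(X,\eta)$ be model potentials of positive mass, with $m_\theta(\phi)\ge1/A$. Then
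\[
\dd(\phi,\psi)\le C\Big(\dd^+(\psi,\phi)+\big(m_\theta(\phi)-m_\eta(\psi)\big)^++\|\theta-\eta\|\Big)^{1/n},
\]
where $C=C(X,\omega,A)$. In particular, if model potentials converge in $L^1$ to a model potential of positive mass and their masses converge to its mass, then they converge in capacity.
\end{theorem}

Call $\theta$ \emph{$A$-controlled} if $\|\theta\|\le A$ and $\PSH(X,\theta-A^{-1}\omega)\ne\emptyset$. Call a non-pluripolar measure $\mu$ \emph{$R$-tight} if
\[
\mu(X)\ge1/R,\qquad \mu(\{g\le-R\})\le\mu(X)/20\quad\text{for all }g\in\G .
\]
These notions only serve to name the constants. Every big form is $A$-controlled for some $A$, and every non-zero non-pluripolar measure is $R$-tight for some $R$. For $\mu=f\lambda$ and $\nu=f'\lambda$ put
\[
\Hel(\mu,\nu):=\|f^{1/n}-f'^{\,1/n}\|_{L^n(\lambda)}\le\|\mu-\nu\|_{\rm TV}^{1/n}.
\]
This does not depend on the choice of the dominating measure $\lambda$.

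\begin{theorem}[Lipschitz stability]\label{thm:lip}
Let $A,R\ge1$ and let $\theta,\eta$ be $A$-controlled. Let $u\in\PSH(X,\theta)$ and $v\in\PSH(X,\eta)$ be normalized, and assume that $\mu:=\theta_u^n$ and $\nu:=\eta_v^n$ are $R$-tight. Put $\phi:=P_\theta[u]$, $\psi:=P_\eta[v]$, $\Omega:=(A+1)\omega$ and
\begin{align*}
\Lambda_K&:=\mu(\{u<\phi-K\})^{1/n}+\nu(\{v<\psi-K\})^{1/n},\\
\mathcal D&:=2m_\Omega(\max(u,v))-m_\Omega(u)-m_\Omega(v).
\end{align*}
There is $C=C(X,\omega,A,R)$ such that, for all $K\ge1$,
\begin{enumerate}[\upshape(a)]
\item $\db(u,v)\le C\big(K\dd(\phi,\psi)+\Lambda_K+\|\theta-\eta\|+\Hel(\mu,\nu)\big)$;
\item $\dd(\phi,\psi)\le C\big(K\db(u,v)+\Lambda_K+\|\theta-\eta\|\big)$;
\item $\db(u,v)\le C\big(\mathcal D^{1/n}+\|\theta-\eta\|+\Hel(\mu,\nu)\big)$.
\end{enumerate}
Moreover, $\dd(u,v)\le C\beta\log(2+1/\beta)$ for every $\beta>\db(u,v)$.
\end{theorem}

One always has $\Lambda_K\to0$ as $K\to\infty$. For densities in $L^p$, $p>1$, the relative $L^\infty$ estimate \cite[Theorem~5.6]{DDL25} gives $\Lambda_K=0$ for some finite $K$. In that case (a) and (b) say that $\db(u,v)$ and $\dd(\phi,\psi)$ are comparable, up to $\|\theta-\eta\|+\Hel(\mu,\nu)$. Thus the equivalence of \cite{PSWZ26} is bi-Lipschitz.

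The quantity $\mathcal D$ is comparable to $d_{\mathcal S}$, and (c) should be compared with \cite[Theorems~1.2 and~1.3]{DV22}. There the modulus is an $n$-fold iterate of a weight depending on $\mu$, and for H\"older continuous measures the exponent of $\mathcal D$ is any number below $2^{-n}$. Estimate (c) has the exponent $1/n$, in $\mathcal D$ and in total variation, for all non-pluripolar measures. Unlike \cite{DV22}, we do not track the dependence on the mass, and we give no rate in terms of weak distances between the measures. For a fixed class, minimal singularities and sufficiently integrable densities, sharp $L^\infty$ stability was developed in \cite{Kol03,DZ10,LP25,DZZ26}.

Here is an outline of the proofs. We compare $u$ and $v$ through the envelope of
\[
u-\tau^{-1}\min\{(u-v)^+,L\}.
\]
This is a truncation of the envelope $P_\theta(bv-(b-1)u)$, $b=1/\tau$, used in \cite{DDL21a,DDL25}; see also \cite{GL25}. The use of the untruncated envelope with the mixed Monge-Amp\`ere inequality to obtain estimates in terms of $f^{1/n}-f'^{\,1/n}$ appears in \cite[Theorem~3.2]{DZZ26}, where it is credited to C.~H.~Lu. Splitting $X$ along a level set of $u-v$ goes back to \cite{Kol03}.

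When poles move, the untruncated envelope may be identically $-\infty$. The truncated one exists, but it has extra mass near the poles, and we keep that mass out of the estimate by a barrier $u+\eps g/\tau$ with $g\in\G$. The second ingredient, Lemma~\ref{lem:mass}, is a form of Witt Nystr\"om's monotonicity theorem \cite{WN19} in which the inequality between the potentials may fail on a small set. Hartogs' lemma provides exactly such an inequality, and this is why $L^1$ convergence suffices.

The examples of Section~\ref{sec:examples} show that the exponents $1/n$ are sharp. They also show that Theorem~\ref{thm:main} fails for limits of zero mass and for weak convergence of the measures, and that the $L^1$ distance cannot replace $\dd(\phi,\psi)$ in (a). The term $\Lambda_K$ is needed in (b). We do not know whether it is needed in (a).

Section~\ref{sec:prelim} collects the results that we quote and the properties of $\dd$. Section~\ref{sec:envelope} contains the envelope and mass estimates. Theorems~\ref{thm:model} and~\ref{thm:main} are proved in Section~\ref{sec:stability}, and Theorem~\ref{thm:lip} in Section~\ref{sec:lip}.

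\section{Preliminaries}\label{sec:prelim}

We use $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, and q.e.\ stands for ``outside a pluripolar set''. Differences of quasi-psh functions are defined q.e., and inclusions between sets defined by them are meant up to pluripolar sets. Throughout, $A,R\ge1$, and $c,C,C_1,\dots$ are positive constants depending only on $X,\omega,A,R$. By compactness we can fix $B=B(X,\omega,A)\ge A$ such that
\begin{equation}\label{eq:B}
u/B\in\G\quad\text{for every normalized }u\in\PSH(X,A\omega).
\end{equation}

\subsection{Non-pluripolar products and monotonicity}

Non-pluripolar products are multilinear, put no mass on pluripolar sets, and are local in the plurifine topology \cite[Proposition~1.4]{BEGZ10}. Sets of the form $\{u<v\}$ are plurifine open. By multilinearity, $\eta_v\ge a\theta_u$ with $a\ge0$ implies $\eta_v^n\ge a^n\theta_u^n$. We write $u\preceq v$ if $u-v$ is bounded above, and $u\simeq v$ if it is bounded.

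\begin{theorem}\label{thm:facts}
Let $\theta$ be a big form and $u,v\in\PSH(X,\theta)$.
\begin{enumerate}[\upshape(1)]
\item \textup{\cite{WN19}, \cite[Theorem~1.1]{DDL18}.} If $u\preceq v$, then $m_\theta(u)\le m_\theta(v)$. The same monotonicity holds in each factor of a mixed product.
\item \textup{\cite[Lemma~2.5]{DDL25}.} If $u\le v$, then $\one_{\{u=v\}}\theta_u^n\le\one_{\{u=v\}}\theta_v^n$.
\item \textup{\cite{Din09}, \cite[Proposition~1.11]{BEGZ10}.} If $\lambda$ is non-pluripolar, $\theta_u^n\ge f\lambda$ and $\theta_v^n\ge f'\lambda$, then $\theta_u^k\wedge\theta_v^{n-k}\ge f^{k/n}f'^{\,(n-k)/n}\lambda$ for $0\le k\le n$.
\end{enumerate}
\end{theorem}

If $\theta\le A\omega$, then (1) gives $\int_X\theta_u^k\wedge\omega^{n-k}\le A^k$. Hence, for $0\le\eps\le1$,
\begin{equation}\label{eq:enlarge}
(\theta+\eps\omega)_u^n-\theta_u^n\ \text{ is a positive measure of mass at most }C_0\eps,
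\end{equation}
where $C_0:=n(A+1)^{n-1}$. We need the comparison principle in the form
\begin{equation}\label{eq:comparison}
v\preceq u\quad\Longrightarrow\quad\theta_v^n(\{u<v\})\le\theta_u^n(\{u<v\}).
\end{equation}
Indeed, for $t>0$ we have $\max(u,v-t)\simeq u$, so locality gives
\[
m_\theta(u)\ge\theta_v^n(\{u<v-t\})+\theta_u^n(\{u>v-t\}).
\]
Thus $\theta_v^n(\{u<v-t\})\le\theta_u^n(\{u<v\})$, and we let $t\downarrow0$.

\subsection{Envelopes and model potentials}

Put
\begin{align*}
P_\theta(F)&:=\big(\sup\{v\in\PSH(X,\theta):v\le F\}\big)^*,\\
P_\theta[u]&:=\big(\sup\{v\in\PSH(X,\theta):v\le0,\ v\preceq u\}\big)^*.
\end{align*}
A potential $\phi$ is \emph{model} if $P_\theta[\phi]=\phi$. The class $\mathcal E(X,\theta,\phi)$ consists of the $u\preceq\phi$ with $m_\theta(u)=m_\theta(\phi)$. The next statement is taken from \cite{DDL18,DDL21b}; see \cite[Theorems~2.2, 3.2, 3.6, 3.7 and 5.4]{DDL25}.

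\begin{theorem}\label{thm:DDL}
Let $\theta$ be a big form.
\begin{enumerate}[\upshape(1)]
\item If $F$ is quasi-continuous and $h:=P_\theta(F)\in\PSH(X,\theta)$, then $h\le F$ q.e., and $\theta_h^n$ is carried by $\{h=F\}$.
\item If $m_\theta(u)>0$, then $P_\theta[u]$ is a model potential of mass $m_\theta(u)$. If in addition $u\preceq v$ and $m_\theta(v)=m_\theta(u)$, then $P_\theta[v]=P_\theta[u]$.
\item A model potential $\phi$ is normalized and satisfies $\theta_\phi^n\le\one_{\{\phi=0\}}\theta^n$.
\item If $\phi$ is model and $\mu$ is non-pluripolar with $\mu(X)=m_\theta(\phi)>0$, then \eqref{eq:MA} has a unique solution.
\end{enumerate}
\end{theorem}

Since $\omega^n(\{g\le-s\})\le1/s$ for $g\in\G$, part (3) shows that
\begin{equation}\label{eq:modeltight}
\theta_\phi^n\text{ is }20A^nR\text{-tight if $\phi$ is model, }\|\theta\|\le A\text{ and }m_\theta(\phi)\ge1/R .
\end{equation}

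\subsection{A metric for convergence in capacity}

Recall that
\[
\Capa(E):=\sup\{\omega_\rho^n(E):\rho\in\PSH(X,\omega),\ 0\le\rho\le1\}.
\]
The set $\G$ is convex and contains $0$ and $-1$. So $N$ is monotone, positively homogeneous and subadditive, and $N(1)\le1$. The inequality defining $N(f)$ can be realized for every $\eps>N(f)$. In particular $\dd\le1$, both $\dd$ and $\dd^+$ satisfy the triangle inequality, and $\dd(u,v)\le\dd^+(u,v)+\dd^+(v,u)$. We write $N(E):=N(\one_E)$, a variant of the Alexander-Taylor capacity of \cite{GZ05}. Note that $sN(\{f\ge s\})\le N(f)$. By \eqref{eq:B},
\begin{equation}\label{eq:Nh}
N(-h)\le B+|\sup_Xh|\qquad\text{for }h\in\PSH(X,A\omega),\ h\le0 .
\end{equation}
The uniform Skoda estimate \cite[Chapter~8]{GZ17} reads
\begin{equation}\label{eq:skoda}
\omega^n(\{g\le-s\})\le Ce^{-cs},\qquad g\in\G,\ s>0.
\end{equation}

\begin{lemma}\label{lem:gauge}
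For every Borel set $E$,
\[
c\Capa(E)\le N(E)\le C\Capa(E)^{1/n}.
\]
Consequently $\dd$ metrizes convergence in capacity. If $u_j\to u$ in $L^1$, with $u_j,u\in\PSH(X,A\omega)$, then $\dd^+(u_j,u)\to0$.
\end{lemma}

\begin{proof}
The Chern-Levine-Nirenberg inequality gives $\Capa(\{g\le-s\})\le C/s$ for $g\in\G$, which is the first inequality. For the second we may assume that $E$ is not pluripolar. By \cite{GZ05}, the extremal function $V_E^*$ is $\omega$-psh and vanishes q.e.\ on $E$, and $M:=\sup_XV_E^*$ satisfies $M\ge\Capa(E)^{-1/n}-1$. Since $(V_E^*-M)/B\in\G$, we get $N(E)\le\min\{1,B/M\}\le C\Capa(E)^{1/n}$.

For $0<\delta\le1$ we have
\[
\delta N(\{|u-v|\ge\delta\})\le\dd(u,v)\le\delta+N(\{|u-v|\ge\delta\}),
\]
which proves the second assertion. For the last one, $(\sup_{k\ge j}u_k)^*$ decreases to $u$ by Hartogs' lemma, hence converges to $u$ in capacity \cite[Proposition~4.25]{GZ17}.
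\end{proof}

\begin{lemma}\label{lem:normalization}
Let $u,v\in\PSH(X,A\omega)$ be normalized. If $\dd(u,v+t)<\beta\le c$, then
\[
|t|\le C\beta|\log\beta|\le1,\qquad\|u-v-t\|_{L^1}\le C\beta .
\]
\end{lemma}

\begin{proof}
Choose $g\in\G$ with $\min\{|u-v-t|,1\}\le-\beta g$ q.e. Take a coordinate ball of radius $\sqrt\beta$ centered at a maximum point of $u$. By the sub-mean value inequality, the mean of $u$ on this ball is at least $-C\beta$. As $u\le0$, the set $\{u\ge-2C\beta\}$ has volume at least $c\beta^n$. By \eqref{eq:skoda}, if $C_1$ is large, then $g>-C_1|\log\beta|$ on a part of this set of positive volume. For small $\beta$ we thus find a point at which $u\ge-2C\beta$ and $|u-v-t|\le C_1\beta|\log\beta|$. Since $v\le0$, this gives $t\ge-2C\beta-C_1\beta|\log\beta|$. The upper bound for $t$ follows by exchanging $u$ and $v$.

The integral of $|u-v-t|$ over $\{\beta g>-1\}$ is at most $\beta$. The complement has volume at most $C\beta^2$ by \eqref{eq:skoda}, and $\|u-v-t\|_{L^2}\le C$. The Cauchy-Schwarz inequality completes the proof.
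\end{proof}

\subsection{Non-pluripolar measures}

The following fact is due to Do-Vu; we use it in the form of \cite[Lemma~2.1]{PSWZ26}.

\begin{lemma}\label{lem:DV}
If $\mu$ is a finite non-pluripolar measure and $v_j\to v$ in $L^1$, with $v_j,v\in\PSH(X,A\omega)$, then $\int_X\min\{|v_j-v|,1\}\,d\mu\to0$.
\end{lemma}

Applying this to $g_j/j$ with $g_j\in\G$, we see that $\sup_{g\in\G}\mu(\{g\le-R\})\to0$ as $R\to\infty$. So every non-zero non-pluripolar measure is $R$-tight for all large $R$. We also note that, for measures of mass at most $A^n$, H\"older's inequality gives
\begin{equation}\label{eq:TV}
\|\mu-\nu\|_{\rm TV}\le C\Hel(\mu,\nu).
\end{equation}

\section{Envelope and mass estimates for moving singularities}\label{sec:envelope}

In this section $\theta$ is a big form with $\theta\le A\omega$.

\subsection{The truncated envelope}

\begin{lemma}\label{lem:envelope}
Let $u,v\in\PSH(X,\theta)$ with $u\le0$. Let $L>0$, $0<\tau<1$, $0\le\eps\le\tau$ and $g\in\G$. Put $w:=\max(v,u-L)$. There are $h\in\PSH(X,\theta)$ with $h\le0$ and a Borel set
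\[
D\subset\{v<u\}\cap\{\eps g>-L\}
\]
with the following properties:
\begin{enumerate}[\upshape(1)]
\item $(1-\tau)u+\tau h\le w$, and $\min\{(u-v)^+,L\}\le-\tau h$ q.e.;
\item $\one_D\,\theta^n_{(1-\tau)u+\tau h}\le\one_D\,\theta_w^n$, and in particular $\tau^n\theta_h^n(D)\le\theta_w^n(D)$;
\item $\theta_h^n(D)\ge\theta_u^n\big(\{u+\frac\eps\tau g>\sup_Xh\}\big)-C_0\frac\eps\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:=\min\{(u-v)^+,L\}$ where $u$ and $v$ are finite, and $f:=0$ elsewhere. The function $F:=u-f/\tau$ is quasi-continuous and lies between $u-L/\tau$ and $u$. Hence $h:=P_\theta(F)$ is $\theta$-psh and
\[
u-L/\tau\le h\le u .
\]
From $h\le F$ q.e.\ we get $f\le\tau(u-h)\le-\tau h$ and $(1-\tau)u+\tau h\le u-f\le w$ q.e. An inequality between $\theta$-psh functions which holds q.e.\ holds everywhere. This proves (1).

Set
\[
U:=\{h<u+\tfrac\eps\tau g\},\qquad D:=U\cap\{h=F\}\cap\{v>-\infty\}.
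\]
On $U$ we have $h<u$ and $\eps g>\tau(h-u)\ge-L$. On $D$ we therefore have $f>0$. So $v<u$ on $D$, and $(1-\tau)u+\tau h=u-f=w$ there. Now (2) follows from Theorem~\ref{thm:facts}(2).

Both $h$ and $u+\frac\eps\tau g$ are $\Theta$-psh for $\Theta:=\theta+\frac\eps\tau\omega$, and $u+\frac\eps\tau g\preceq h$. By \eqref{eq:comparison} and \eqref{eq:enlarge},
\[
\theta_u^n(U)\le\Theta^n_{u+\frac\eps\tau g}(U)\le\Theta_h^n(U)\le\theta_h^n(U)+C_0\tfrac\eps\tau .
\]
Theorem~\ref{thm:DDL}(1) gives $\theta_h^n(U)=\theta_h^n(D)$. Since $U\supset\{u+\frac\eps\tau g>\sup_Xh\}$, we obtain (3).
\end{proof}

\begin{corollary}\label{cor:alternative}
In Lemma~\ref{lem:envelope}, assume also that $L\ge1$, that $\sup_Xu\ge-R$, and that $\theta_u^n\ge\mu$ for an $R$-tight measure $\mu$. There is $C_1$ such that, if $\eps\le\tau/C_1$, then
\[
\dd^+(u,v)\le C_1\tau\qquad\text{or}\qquad\theta_h^n(D)\ge\tfrac9{10}\mu(X).
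\]
\end{corollary}

\begin{proof}
Put $B':=B+R+1$. By convexity of $\G$ we have $(u+g)/B'\in\G$. If $\sup_Xh\ge-B'R$, the first alternative follows from Lemma~\ref{lem:envelope}(1) and \eqref{eq:Nh}. Otherwise the set in Lemma~\ref{lem:envelope}(3) contains $\{u+g>-B'R\}$, whose $\mu$-measure is at least $\frac{19}{20}\mu(X)$. If $C_1\ge20RC_0$, then $C_0\eps/\tau\le\mu(X)/20$, and the second alternative holds.
\end{proof}

The next lemma is a quantitative form of \cite[Theorem~3.3]{DDL25}.

\begin{lemma}\label{lem:tail}
Let $\psi$ be a model potential of mass $m>0$, and let $v\in\PSH(X,\theta)$ be normalized with $v\le\psi$. For $K\ge0$ put
\[
r_K:=1-m^{-1}\theta_v^n(\{v\ge\psi-K\}).
\]
If $0<\tau<1$ and $\tau^n>r_K$, there is a normalized $h\in\PSH(X,\theta)$ with
\[
(1-\tau)\psi+\tau h\le v+K .
\]
Moreover, $N\big((\psi-v-K)^+\big)\le B\,r_K^{1/n}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:envelope} to the pair $(\psi,v+K)$, with $\eps=0$, $g=0$ and any $L>0$. Call the resulting function $h_L$. The potential $w=\max(v+K,\psi-L)$ has the singularity type of $\psi$, hence mass $m$. By locality $\theta_w^n=\theta_v^n$ on $\{v+K\ge\psi\}$. Therefore
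\[
\tau^n\theta_{h_L}^n(D)\le\theta_w^n(\{v+K<\psi\})=r_Km<\tau^nm .
\]
As $\theta_\psi^n$ is carried by $\{\psi=0\}$, Lemma~\ref{lem:envelope}(3) forces $\sup_Xh_L=0$. Let $h$ be an $L^1$ cluster point of $h_L$ as $L\to\infty$. The inequalities $(1-\tau)\psi+\tau h_L\le\max(v+K,\psi-L)$ give the first assertion.

It follows that $(\psi-v-K)^+\le-\tau h$. If $r_K<1$, we use \eqref{eq:Nh} and let $\tau\downarrow r_K^{1/n}$. If $r_K=1$, we use $(\psi-v-K)^+\le-v$ instead.
\end{proof}

\subsection{Monotonicity of the mass off a small set}

In the next lemma $w$ may be much less singular than $u$, but only where $g$ is very negative. The conclusion is that all the excess mass of $w$ is located where $g$ is very negative, up to an error $O(\eps)$.

\begin{lemma}\label{lem:mass}
Let $u,w\in\PSH(X,\theta)$, $g\in\G$ and $0<\eps\le1$. Assume that $w\ge u-1$ on $X$ and that $w\le u+1$ q.e.\ on $\{\eps g\ge-4\}$. Then
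\[
\theta_w^n(\{\eps g>-1\})\le m_\theta(u)+C_0\eps .
\]
\end{lemma}

\begin{proof}
Put $\Theta:=\theta+\eps\omega$ and consider the $\Theta$-psh functions
\[
W:=\max(w+\eps g,\,u-2),\qquad W':=\max(u+2+\eps g,\,u-2),\qquad Z:=\max(W,W').
\]
We have $u-2\le W'\le u+2$, hence $W\le Z\le W+4$. So $m_\Theta(W')=m_\Theta(u)$ and $m_\Theta(Z)=m_\Theta(W)$.

On the open set $G:=\{\eps g<-4\}$ we have $W'=u-2\le W$, so $Z=W$ there. Since the total masses agree,
\[
\Theta_W^n(X\setminus G)=\Theta_Z^n(X\setminus G).
\]
On the plurifine open set $\{w<u+2\}$ we have $Z=W'$, and this set contains $X\setminus G$ up to a pluripolar set. Consequently
\[
\Theta_W^n(X\setminus G)=\Theta_{W'}^n(X\setminus G)\le m_\Theta(u)\le m_\theta(u)+C_0\eps .
\]
Finally, up to a pluripolar set, $\{\eps g>-1\}$ lies in $X\setminus G$ and in the plurifine open set $\{w+\eps g>u-2\}$. On the latter, $\Theta_W^n=(\theta_w+\eps\omega_g)^n\ge\theta_w^n$.
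\end{proof}

Combining the two estimates, we find that an approximate upper bound for $v$ yields a lower bound, provided that little mass is lost.

\begin{proposition}\label{prop:defect}
Let $u,v\in\PSH(X,\theta)$ with $u$ normalized. Let $g\in\G$ and $0<\eps\le1$ be such that $v\le u+1$ q.e.\ on $\{\eps g\ge-4\}$. Put
\[
\delta:=m_\theta(u)+C_0\eps-\theta_v^n\big(\{v\ge u\}\cap\{\eps g>-1\}\big).
\]
Then $\delta\ge0$. If $\theta_u^n$ dominates an $R$-tight measure, then $\dd^+(u,v)\le C(\delta+\eps)^{1/n}$.
\end{proposition}

\begin{proof}
Let $w:=\max(v,u-1)$. By locality $\theta_w^n=\theta_v^n$ on $\{v\ge u\}$. So Lemma~\ref{lem:mass} gives
\[
0\le\theta_w^n\big(\{v<u\}\cap\{\eps g>-1\}\big)\le\delta .
\]
Let $\tau:=C_2(\delta+\eps)^{1/n}$, where $C_2\ge C_1$ and $C_2^n\ge2R$. Since $\dd^+\le1$, we may assume $\tau<1$. Note that $\eps\le\eps^{1/n}\le\tau/C_1$. Apply Lemma~\ref{lem:envelope} with $L=1$. Part (2) gives $\theta_h^n(D)\le\tau^{-n}\delta\le1/(2R)$. This excludes the second alternative in Corollary~\ref{cor:alternative}.
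\end{proof}

\section{Stability of the Monge-Amp\`ere equations in the optimal topologies}\label{sec:stability}

\subsection{Convergence of model potentials}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Since $\dd\le1$, we may assume $\|\theta-\eta\|\le1$ and $\dd^+(\psi,\phi)<1/5$. Take $\eps$ with $5\dd^+(\psi,\phi)<\eps\le1$, and $g\in\G$ with
\[
\min\{(\psi-\phi)^+,1\}\le-\eps g/5\quad\text{q.e.}
\]
Then $\psi\le\phi+1$ q.e.\ on $\{\eps g\ge-4\}$.

Both potentials are $\Theta$-psh for $\Theta:=\theta+\|\theta-\eta\|\omega\le(A+1)\omega$. The measure $\Theta_\phi^n$ dominates $\theta_\phi^n$, which is tight by \eqref{eq:modeltight}. Next, $\Theta_\psi^n\ge\eta_\psi^n$, and the latter measure is at most $A^n\omega^n$ and is carried by $\{\psi=0\}\subset\{\psi\ge\phi\}$. Hence
\[
\Theta_\psi^n\big(\{\psi\ge\phi\}\cap\{\eps g>-1\}\big)\ge m_\eta(\psi)-A^n\eps .
\]
Proposition~\ref{prop:defect}, applied with the form $\Theta$, and \eqref{eq:enlarge} give
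\[
\dd^+(\phi,\psi)\le C\big((m_\theta(\phi)-m_\eta(\psi))^++\|\theta-\eta\|+\eps\big)^{1/n}.
\]
Let $\eps\downarrow5\dd^+(\psi,\phi)$ and add $\dd^+(\psi,\phi)\le\dd^+(\psi,\phi)^{1/n}$ to obtain the estimate. The last assertion of the theorem then follows from Lemma~\ref{lem:gauge}.
\end{proof}

\subsection{Convergence of the measures}

By a \emph{test potential} we mean $\rho\in\PSH(X,\omega)$ with $-1\le\rho\le0$. Taking $\rho=-1$ shows that $\|\cdot\|_*$ controls the total mass. Every smooth function is a linear combination of test potentials, so $\|\cdot\|_*$ is a norm.

\begin{lemma}\label{lem:star}
Let $\mu_j,\mu$ be finite non-pluripolar measures with $\|\mu_j-\mu\|_*\to0$. Let $v_j,v\in\PSH(X,A\omega)$ be non-positive, with $v_j\to v$ in $L^1$. Then
\[
\lim_{K\to\infty}\limsup_{j\to\infty}\mu_j(\{v_j\le-K\})=0,
\]
and $\mu_j(\{|v_j-v|>\kappa\})\to0$ for every $\kappa>0$.
\end{lemma}

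\begin{proof}
Let $K\ge A$ and write $\varphi^K:=\max(\varphi,-K)$. If $\varphi\le0$ is $A\omega$-psh, then $\varphi^K/K$ is a test potential. Since $|v_j^K-v^K|=2\max(v_j,v)^K-v_j^K-v^K$, Lemma~\ref{lem:DV} gives
\[
\int_X|v_j^K-v^K|\,d\mu_j\le4K\|\mu_j-\mu\|_*+\int_X|v_j^K-v^K|\,d\mu\longrightarrow0 .
\]
It follows that
\[
\mu_j(\{v_j\le-K\})\le\int_X\frac{-v_j^K}K\,d\mu_j\longrightarrow\int_X\frac{-v^K}K\,d\mu .
\]
The limit tends to $0$ as $K\to\infty$, by dominated convergence. This is the first assertion, and it applies to the constant sequence $v$ too. The second follows, because $\{|v_j-v|>\kappa\}$ is covered by $\{v_j\le-K\}$, $\{v\le-K\}$ and $\{|v_j^K-v^K|>\kappa\}$.
\end{proof}

The following lemma extends a result of Xing \cite[Theorem~1]{Xing09} to arbitrary mass and moving classes. The proof follows his, with a cut-off added.

\begin{lemma}\label{lem:xing}
Let $\theta_j,\theta$ be big forms with $\|\theta_j-\theta\|\to0$. Let $u_j\in\PSH(X,\theta_j)$ and $u\in\PSH(X,\theta)$ be normalized, and put $\mu_j:=(\theta_j+dd^cu_j)^n$, $\mu:=\theta_u^n$. If $u_j\to u$ in capacity and $\mu_j(X)\to\mu(X)$, then $\|\mu_j-\mu\|_*\to0$.
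\end{lemma}

\begin{proof}
Choose $A$ with $\|\theta_j\|,\|\theta\|\le A$. Fix $K>0$ and put
\begin{gather*}
a_j:=\max(u_j,-K-2),\qquad a:=\max(u,-K-2),\\
\zeta:=1+\max(u,-K-1)-\max(u,-K).
\end{gather*}
Then $0\le\zeta\le1$, $\zeta=1$ on $\{u\ge-K\}$, and $\zeta=0$ on $\{u\le-K-1\}$. The functions $a_j,a$ are bounded and $A\omega$-psh. So the signed measures
\[
\lambda_j:=(\theta_j+dd^ca_j)^n,\qquad\lambda:=(\theta+dd^ca)^n
\]
are defined by multilinearity from Bedford-Taylor products. By locality, $\lambda_j=\mu_j$ on $\{u_j>-K-2\}$, and $\zeta\lambda=\zeta\mu$.

\step{Step 1. The truncated measures.}
Let $\rho$ be a test potential. The square of a non-negative bounded quasi-psh function is quasi-psh. Using $2xy=(x+y)^2-x^2-y^2$, we can thus write $\rho\zeta$ as a difference of two $C_K\omega$-psh functions bounded by $C_K$, where $C_K$ does not depend on $\rho$. With
\[
T_j:=\sum_{k=0}^{n-1}(\theta_j+dd^ca_j)^k\wedge(\theta+dd^ca)^{n-1-k},
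\]
integration by parts gives
\[
\int_X\rho\zeta\,d(\lambda_j-\lambda)=\int_X\rho\zeta\,(\theta_j-\theta)\wedge T_j+\int_X(a_j-a)\,dd^c(\rho\zeta)\wedge T_j .
\]
The first term is $O(\|\theta_j-\theta\|)$, uniformly in $\rho$. Mixed products of uniformly bounded $C_K\omega$-psh functions are dominated by a fixed multiple of $\Capa$. Hence so are the variations of $dd^c(\rho\zeta)\wedge T_j$ and of $\lambda_j$. Since $a_j-a$ is uniformly bounded and tends to $0$ in capacity, the second term tends to $0$ uniformly in $\rho$. Thus $\|\zeta\lambda_j-\zeta\mu\|_*\to0$.

\step{Step 2. Removing the cut-off.}
Let $E_j:=\{|u_j-u|<1\}$ and $\mu_j':=\zeta\one_{E_j}\mu_j$. On $E_j\cap\{\zeta>0\}$ we have $u_j>-K-2$, so $\mu_j'=\zeta\one_{E_j}\lambda_j$. As $\Capa(X\setminus E_j)\to0$, Step~1 gives $\|\mu_j'-\zeta\mu\|_*\to0$. The measure $\mu_j-\mu_j'$ is positive, and its mass tends to $\int_X(1-\zeta)\,d\mu$ because $\mu_j(X)\to\mu(X)$. Therefore
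\[
\limsup_{j\to\infty}\|\mu_j-\mu\|_*\le2\int_X(1-\zeta)\,d\mu\le2\mu(\{u<-K\}).
\]
It remains to let $K\to\infty$.
\end{proof}

\begin{remark}\label{rem:star}
Suppose that $\mu_j\to\mu$ weakly and that $\mu_j\le\lambda$ for a finite non-pluripolar measure $\lambda$. Then $\int\rho\,d\mu_j\to\int\rho\,d\mu$ for each $\rho\in L^1(\lambda)$. By Lemma~\ref{lem:DV}, the test potentials form a compact subset of $L^1(\lambda)$. Hence $\|\mu_j-\mu\|_*\to0$.

For a mutually singular example, take the uniform probability measures on the circles $|z|=1+1/j$ in $\mathbb P^1$. Their potentials converge uniformly, so they converge in $\|\cdot\|_*$ by Lemma~\ref{lem:xing}.
\end{remark}

\subsection{The stability theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m:=\mu(X)$. Each of the four conditions implies $\mu_j(X)\to m$. We have $u_j\le\phi_j$, $u\le\phi$ and $P_\theta[u]=\phi$. All these potentials are normalized and $A\omega$-psh for some $A$. So they form an $L^1$-relatively compact family, on which convergence in capacity implies convergence in $L^1$. Hence (ii)$\Rightarrow$(i), and (iv)$\Rightarrow$(iii) by Lemma~\ref{lem:xing}. We prove (i)$\Rightarrow$(iv) in Steps 1 and 2, and (iii)$\Rightarrow$(ii) in Step 3.

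\step{Step 1. Cluster points of $u_j$ are limits in capacity.}
Assume (i), and pass to a subsequence such that $u_j\to v$ in $L^1$. Then $v\in\PSH(X,\theta)$ is normalized and $v\le\phi$. In particular $m_\theta(v)\le m$.

By Lemma~\ref{lem:gauge}, $\dd^+(u_j,v)\to0$. So there are $\eps_j\to0$ and $g_j\in\G$ with
\[
\min\{(u_j-v)^+,1\}\le-\eps_jg_j/5\quad\text{q.e.}
\]
Fix $0<\kappa\le1/5$. Then $u_j+\kappa\le v+1$ q.e.\ on $\{\eps_jg_j\ge-4\}$. Applying Lemma~\ref{lem:star} to $u_j\to v$ and to $\eps_jg_j\to0$, we get
\[
\mu_j\big(\{u_j+\kappa\ge v\}\cap\{\eps_jg_j>-1\}\big)\longrightarrow m .
\]

Now apply Proposition~\ref{prop:defect} to the pair $(v,u_j+\kappa)$ and the form $\Theta_j:=\theta+\|\theta_j-\theta\|\omega$. We have $(\Theta_j+dd^cu_j)^n\ge\mu_j$, and $m_{\Theta_j}(v)\to m_\theta(v)$ by \eqref{eq:enlarge}. So the corresponding numbers $\delta_j$ satisfy
\[
0\le\delta_j\le m_\theta(v)-m+o(1).
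\]
It follows that $m_\theta(v)=m$ and $\delta_j\to0$. The measure $\theta_v^n$ is then non-zero, hence $R$-tight for some $R$, and it is dominated by $(\Theta_j+dd^cv)^n$ for all $j$. The proposition gives $\dd^+(v,u_j+\kappa)\to0$, so $\limsup_j\dd^+(v,u_j)\le\kappa$. As $\kappa$ is arbitrary, $u_j\to v$ in capacity.

\step{Step 2. Identification of the limit.}
By Step~1 and Lemma~\ref{lem:xing}, $\|\mu_j-\theta_v^n\|_*\to0$. Hence $\theta_v^n=\mu$. Since $v\in\mathcal E(X,\theta,\phi)$ is normalized, uniqueness gives $v=u$. Every subsequence of $(u_j)$ thus has a further subsequence converging to $u$ in capacity, which proves (iv).

\step{Step 3. Recovery of the singularities.}
Assume (iii), and pass to a subsequence such that $\phi_j\to\psi$ in $L^1$. Then $\psi\in\PSH(X,\theta)$ and $u\le\psi\le0$. Fix $0<\tau<1$. By Lemma~\ref{lem:star} there is $K$ such that, for all large $j$,
\[
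\mu_j(\{u_j<\phi_j-K\})\le\mu_j(\{u_j\le-K\})<\tau^n\mu_j(X).
\]
Lemma~\ref{lem:tail} provides normalized $h_j\in\PSH(X,\theta_j)$ with $(1-\tau)\phi_j+\tau h_j\le u_j+K$. If $h$ is an $L^1$ cluster point of $(h_j)$, then
\[
(1-\tau)\psi+\tau h\le u+K .
\]
By monotonicity, $(1-\tau)^nm_\theta(\psi)\le m$. Letting $\tau\to0$ and using $u\le\psi$, we obtain $m_\theta(\psi)=m$. Theorem~\ref{thm:DDL}(2) now gives $\psi\le P_\theta[\psi]=P_\theta[u]=\phi$. Hence
\[
\dd^+(\phi_j,\phi)\le\dd^+(\phi_j,\psi)\longrightarrow0,
\]
and Theorem~\ref{thm:model} yields $\dd(\phi_j,\phi)\to0$ along the subsequence. Since the argument applies to any subsequence, (ii) follows.
\end{proof}

\section{Lipschitz stability}\label{sec:lip}

We begin with a one-sided estimate, which is a quantitative domination principle. The potential $v$ is required to be less singular than $u$ only outside a small set.

\begin{proposition}\label{prop:onesided}
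Let $\theta,\eta$ be $A$-controlled. Let $u\in\PSH(X,\theta)$ be normalized, with $\mu:=\theta_u^n$ $R$-tight. Let $v\in\PSH(X,\eta)$ and $\nu:=\eta_v^n$. For $L\ge1$ put
\[
\Sigma:=\|\theta-\eta\|+L\,N(\{u-v\ge L\}).
\]
\begin{enumerate}[\upshape(1)]
\item If $v$ is a model potential, then $\dd^+(u,v)\le C\Sigma$.
\item If $\mu(\{v<u\})\le\frac35\mu(X)$, then $\dd^+(u,v)\le C(\Sigma+\Hel(\mu,\nu))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $m:=\mu(X)$ and $s:=A\|\theta-\eta\|$. Since $\dd^+\le1$, we may assume that $s<1$ and $(1-s)^n\ge8/9$.

\step{Step 1. Change of class.}
Take a normalized $\chi\in\PSH(X,\theta-A^{-1}\omega)$ and set
\[
u':=(1-s)u+s\chi-sBR .
\]
Then $\eta+dd^cu'\ge(1-s)\theta_u$. So $u'$ is $\eta$-psh and $\eta_{u'}^n\ge(1-s)^n\mu$, a $2R$-tight measure. By \eqref{eq:B} and \eqref{eq:Nh},
\[
-2BR\le\sup_Xu'\le0,\qquad N(|u-u'|)\le Cs .
\]
Also $u'\le u$ on $\{u>-BR\}$, and $\mu(\{u\le-BR\})\le m/20$.

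\step{Step 2. The envelope.}
We have $\{u'-v\ge2L\}\subset\{u-v\ge L\}\cup\{|u-u'|\ge L\}$. Therefore
\[
2L\,N(\{u'-v\ge2L\})\le C_2\Sigma .
\]
Take $\eps>C_2\Sigma$, and $g\in\G$ with $\eps g\le-2L$ q.e.\ on $\{u'-v\ge2L\}$. For a large constant $C_3$, fixed below, put
\[
\tau:=C_3(\eps+s)\ \text{ in case (1)},\qquad\tau:=C_3\big(\eps+s+\Hel(\mu,\nu)\big)\ \text{ in case (2)}.
\]
It is enough to prove $\dd^+(u',v)\le C\tau$, since we can then add $N(|u-u'|)$ and let $\eps\downarrow C_2\Sigma$. We may assume $\tau<1$.

Apply Lemma~\ref{lem:envelope} to the form $\eta$ and the pair $(u',v)$, with $2L$ in place of $L$. By Corollary~\ref{cor:alternative}, with $2BR$ in place of $R$, it suffices to prove that
\begin{equation}\label{eq:goal}
\eta_h^n(D)<\tfrac45m ,
\end{equation}
because $\frac45m\le\frac9{10}(1-s)^nm$. By the choice of $g$, the set $D$ lies in $\{u'-2L<v<u'\}$ up to a pluripolar set. On this plurifine open set $w=v$. So Lemma~\ref{lem:envelope}(2) becomes
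\begin{equation}\label{eq:contact}
\one_D\,\eta^n_{(1-\tau)u'+\tau h}\le\one_D\,\nu .
\end{equation}

\step{Step 3. The mass of the contact set.}
In case (1), we have $D\subset\{v<0\}$, so $\nu(D)=0$ by Theorem~\ref{thm:DDL}(3). Then \eqref{eq:contact} gives $\eta_h^n(D)=0$.

In case (2), we have $D\subset\{v<u\}\cup\{u\le-BR\}$, so $\mu(D)\le\frac{13}{20}m$. Let $f,f',H$ be the densities of $\mu,\nu,\eta_h^n$ with respect to their sum $\lambda$. By \eqref{eq:contact} and Theorem~\ref{thm:facts}(3),
\[
(1-\tau)(1-s)f^{1/n}+\tau H^{1/n}\le f'^{\,1/n}\qquad\lambda\text{-a.e. on }D .
\]
Thus $\tau H^{1/n}\le|f'^{\,1/n}-f^{1/n}|+(\tau+s)f^{1/n}$ there. Taking norms in $L^n(D,\lambda)$, we get
\[
\eta_h^n(D)^{1/n}\le\frac{\Hel(\mu,\nu)}\tau+\Big(1+\frac s\tau\Big)\mu(D)^{1/n}\le\frac1{C_3}+\Big(1+\frac1{C_3}\Big)\Big(\frac{13}{20}m\Big)^{1/n}.
\]
Since $m\ge1/R$, this implies \eqref{eq:goal} if $C_3$ is large in terms of $n$ and $R$.
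\end{proof}

\begin{theorem}\label{thm:sigma}
Under the assumptions of Theorem~\ref{thm:lip}, for every $L\ge1$,
\[
\db(u,v)\le C\Big(\|\theta-\eta\|+\Hel(\mu,\nu)+L\,N(\{|u-v|\ge L\})\Big).
\]
\end{theorem}

\begin{proof}
Put $m:=\mu(X)$. By \eqref{eq:TV} we may assume $\|\mu-\nu\|_{\rm TV}\le m/20$. Let $t$ be a median of $u-v$ with respect to $\mu$, so that
\[
\mu(\{v+t<u\})\le m/2,\qquad\mu(\{u<v+t\})\le m/2 .
\]
By tightness and \eqref{eq:B}, $|u-v|<BR$ on a set of $\mu$-measure at least $\frac9{10}m$. Hence $|t|\le BR$. Furthermore,
\[
\nu(\{u-t<v\})\le\tfrac{11}{20}m\le\tfrac35\nu(X).
\]
So Proposition~\ref{prop:onesided}(2) applies to $(u,v+t)$ and, with $\theta$ and $\eta$ exchanged, to $(v,u-t)$. We use it with $L':=L+BR\le(1+BR)L$ in place of $L$. Since $\{|u-v-t|\ge L'\}\subset\{|u-v|\ge L\}$, the sum of the two estimates gives the required bound for $\dd(u,v+t)$.
\end{proof}

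\begin{proof}[Proof of Theorem~\ref{thm:lip}]
We have $u\le\phi$, $v\le\psi$, $m_\theta(\phi)=\mu(X)\ge1/R$ and $m_\eta(\psi)=\nu(X)\ge1/R$. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:tails}
K\,N(\{\phi-u\ge2K\})+K\,N(\{\psi-v\ge2K\})\le C\Lambda_K .
\end{equation}

\step{Step 1. Proof of (a).}
From $u-v\le(\phi-\psi)+(\psi-v)$ and $K\ge1$ we get
\[
\{u-v\ge3K\}\subset\{\phi-\psi\ge1\}\cup\{\psi-v\ge2K\},
\]
and symmetrically for $v-u$. By \eqref{eq:tails},
\[
3K\,N(\{|u-v|\ge3K\})\le C\big(K\dd(\phi,\psi)+\Lambda_K\big).
\]
Now apply Theorem~\ref{thm:sigma} with $L=3K$.

\step{Step 2. Proof of (b).}
Let $c$ be the constant of Lemma~\ref{lem:normalization}. We may assume $\db(u,v)<c$. Choose $\beta$ and $t$ with $\dd(u,v+t)<\beta\le c$; then $|t|\le1$. From $\phi-\psi\le(\phi-u)+(u-v-t)+1$ we get
\[
\{\phi-\psi\ge4K\}\subset\{\phi-u\ge2K\}\cup\{u-v-t\ge1\}.
\]
Hence $4K\,N(\{\phi-\psi\ge4K\})\le C\Lambda_K+4K\beta$. By \eqref{eq:modeltight}, Proposition~\ref{prop:onesided}(1) applies to $(\phi,\psi)$ with $L=4K$. It gives
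\[
\dd^+(\phi,\psi)\le C(\|\theta-\eta\|+\Lambda_K+K\beta).
\]
The same bound holds for $\dd^+(\psi,\phi)$. Let $\beta\downarrow\db(u,v)$.

\step{Step 3. Proof of (c).}
Let $\Phi:=P_\Omega[\max(u,v)]$. Since $\Omega+dd^c\max(u,v)\ge\omega$, we have $m_\Omega(\Phi)=m_\Omega(\max(u,v))\ge1$. Apply Lemma~\ref{lem:tail} to the form $\Omega$ and to $v\le\Phi$. As $K\to\infty$,
\[
r_K\longrightarrow1-\frac{m_\Omega(v)}{m_\Omega(\Phi)}\le\mathcal D .
\]
Since $\{u-v\ge2K\}\subset\{\Phi-v\ge2K\}$, and symmetrically for $v-u$, we obtain
\[
\limsup_{K\to\infty}\,2K\,N(\{|u-v|\ge2K\})\le C\mathcal D^{1/n}.
\]
Theorem~\ref{thm:sigma} gives (c).

\step{Step 4. The normalization.}
We have $\dd(u,v)\le\dd(u,v+t)+|t|$ for every $t$. So the last assertion follows from Lemma~\ref{lem:normalization} when $\beta\le c$, and from $\dd\le1$ otherwise.
\end{proof}

\begin{remark}
In (a) and (c) the constant can be chosen independently of $\nu$, for any $v$ of positive mass. Indeed, choose $R$ so that $\mu(X)\ge2/R$ and $\mu(\{g\le-R\})\le\mu(X)/40$ for all $g\in\G$. By \eqref{eq:TV}, $\nu$ is $R$-tight whenever $\Hel(\mu,\nu)\le c$. If $\Hel(\mu,\nu)>c$, the estimates are trivial.
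\end{remark}

\section{Optimality of the hypotheses and of the exponents}\label{sec:examples}

On $\mathbb P^n$ we take $\theta=\eta=\omega=\frac12dd^c\log(1+|z|^2)$, and we put
\[
\ell:=\log|z|-\tfrac12\log(1+|z|^2).
\]

\begin{example}[The exponent of the total variation]
Let $\chi$ be a smooth convex increasing function on $\mathbb R$, constant near $-\infty$ and equal to the identity near $+\infty$. Let $u$ be the normalization of $\chi(\log|z|)-\frac12\log(1+|z|^2)$. It is smooth and $\omega$-psh on $\mathbb P^n$, and $\omega_u=0$ on a ball $U$. For $0<t<1$ let $v\in\mathcal E(\mathbb P^n,\omega)$ be the normalized solution of
\[
\omega_v^n=(1-t^n)\omega_u^n+t^n\omega^n .
\]
The densities are uniformly bounded, and $\|\omega_u^n-\omega_v^n\|_{\rm TV}\le2t^n$. On $U$, Theorem~\ref{thm:facts}(3) gives
\[
dd^c(v-u)\wedge\omega^{n-1}=\omega_v\wedge\omega^{n-1}\ge t\omega^n .
\]
Testing against a fixed cut-off function supported in $U$, we get $\|u-v-a\|_{L^1}\ge ct$ for every constant $a$. By Lemma~\ref{lem:normalization}, $\db(u,v)\ge ct$. So neither the exponent $1/n$ of the total variation nor the exponent $1$ of $\Hel$ can be increased.
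\end{example}

\begin{example}[The exponent of the mass]
For small $t>0$ let $\psi_t:=P_\omega[t\ell]$ on $\mathbb P^n$. It has mass $1-t^n$. The Schwarz lemma, applied to each candidate for this envelope, gives $\psi_t\le t\log|z|+1$ on the unit ball. Thus $\psi_t\simeq t\ell$, and $\psi_t\le-2$ on $E:=\{|z|\le e^{-3/t}\}$. By \eqref{eq:skoda}, $N(E)\ge ct$. Hence $\dd(0,\psi_t)\ge ct$, whereas $\dd^+(\psi_t,0)=0$ and the masses differ by $t^n$. The exponent in Theorem~\ref{thm:model} is therefore sharp.

Next let $u=0$, and let $v$ solve \eqref{eq:MA} with the data $\psi_t$ and $(1-t^n)\omega^n$. Then $v\le\psi_t$, and $v\simeq\psi_t$ by \cite[Theorem~5.6]{DDL25}. We have $\Hel(\omega^n,\omega_v^n)\le t^n$ and $\mathcal D=t^n$, while $\db(u,v)\ge ct$ by Lemma~\ref{lem:normalization}. So the exponent of $\mathcal D$ in Theorem~\ref{thm:lip}(c) is sharp for $n\ge2$.
\end{example}

\begin{example}[Equidistributed poles]
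On $\mathbb P^1$, fix a smooth form $0\le\gamma\le\omega$ of mass $1/2$. Choose finitely supported positive measures $\gamma_j$ of mass $1/2$ converging weakly to $\gamma$. Let $u_j$ and $u_\gamma$ be the normalized potentials with
\[
\omega+dd^cu_j=\gamma_j+\omega/2,\qquad\omega+dd^cu_\gamma=\gamma+\omega/2
\]
as currents. Then $u_j\to u_\gamma$ in $L^1$, and $u_j$ solves \eqref{eq:MA} with $\phi_j:=P_\omega[u_j]$ and the fixed measure $\omega/2$.

We claim that $\phi_j\to0$ in $L^1$, whatever $\gamma$ is. The potential $\phi_j$ has the Lelong numbers of $u_j$ and mass $1/2$. By Theorem~\ref{thm:DDL}(3), $\omega+dd^c\phi_j=\gamma_j+f_j\omega$ with $0\le f_j\le1$ and $f_j\phi_j=0$ a.e. So a cluster point $\psi$ satisfies $\omega+dd^c\psi=\gamma+f\omega$ with $0\le f\le1$ and $\int f\psi\,\omega=0$. Then
\[
\int d\psi\wedge d^c\psi=\int(-\psi)(\gamma-\omega)\le0,
\]
and $\psi=0$.

Two choices of $\gamma$ thus give model potentials whose $L^1$ distance tends to $0$, while the solutions for the same measure have different limits. Hence Theorem~\ref{thm:lip}(a) has no analogue, with any modulus, for the $L^1$ distance between $\phi$ and $\psi$. This is consistent with Theorem~\ref{thm:main}, because the limit $0$ has mass $1$ and the limit measure has mass $1/2$.

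Now put $\tilde u_j:=\max(u_j,-j)$. These potentials are bounded and converge to $u_\gamma$ in $L^1$. So their model potentials all vanish, and their measures converge weakly to $\gamma+\omega/2$. But these measures put mass at least $1/2$ on $\{\tilde u_j=-j\}$. By Lemmas~\ref{lem:star} and~\ref{lem:xing}, $\tilde u_j$ does not converge in capacity. Weak convergence therefore cannot replace convergence in $\|\cdot\|_*$ in Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Loss of mass and zero mass]
On $\mathbb P^1$ let $u:=\ell/50$ and $u_j:=\max(u,-j)$. Then $u_j\to u$ in capacity, and for large $j$ the measures are $R$-tight with a fixed $R$. However, $P_\omega[u_j]=0\ne P_\omega[u]$. So convergence of the masses cannot be omitted from Theorem~\ref{thm:main}(iv), and $\Lambda_K$ cannot be omitted from Theorem~\ref{thm:lip}(b).

On $\mathbb P^1\times\mathbb P^1$, let $\theta$ be the sum of the two Fubini-Study forms. Put
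\[
u_j(z,w):=a_j(z)+(1-1/j)\ell(w),
\]
where $a_j$ alternates between two distinct smooth normalized potentials on $\mathbb P^1$. The model potentials $P_\theta[u_j]$ decrease to the model potential $\ell(w)$, so they converge in capacity. The measures tend to $0=\theta_{\ell(w)}^2$ in total variation. Yet $u_j$ does not converge. Thus Theorem~\ref{thm:main} does not extend to limits of zero mass.
\end{example}

\end{document}
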